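\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Fractional ODEs are asymptotically first order]{One dimensional fractional ODEs are asymptotically first order ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of the scalar Caputo equation $D_c^\gamma u=f(t,u)$, $0<\gamma<1$, without monotonicity or smallness assumptions on $f$. We show that the memory can be eliminated asymptotically: for smooth $f$ there is a function $F$, Lipschitz in $u$, such that all solutions in a given bounded range satisfy $u'=F(t,u)+O(t^{-\gamma})$. The exponent is optimal, and $F$ is periodic or almost periodic in $t$ when $f$ is. We then prove Massera's theorem for fractional ODEs: if $f$ is $T$-periodic in $t$, every bounded solution converges to a $T$-periodic function. For planar autonomous competitive or cooperative systems, with two arbitrary orders in $(0,1)$, we prove that every bounded solution approaches the set of equilibria. Lastly, we prove Massera's theorem for the implicit L1 scheme. All the results come from an extremum principle for the memory term.
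\end{abstract}
\maketitle

\section{Introduction}
{\renewcommand\thefootnote{}\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 34A08; Secondary 34C25, 34C12, 45D05. \emph{Key words and phrases.} Fractional ODE, Caputo derivative, entire solution, Massera's theorem, competitive system, L1 scheme.}}

Equations with Caputo derivatives describe relaxation in media that remember their past. The present value of a solution does not determine its future, so even a scalar equation has an infinite dimensional phase space. A basic problem is to decide how much of the qualitative theory of first order ODEs survives.

For scalar autonomous equations, Feng, Li, Liu and Xu \cite{fllx} proved that solutions are monotone, and Doan and Kloeden \cite{dk} described the attractor. For scalar equations that depend on time, two solutions \emph{started at the same time} do not meet \cite{ct,fllx2}. Attractors have also been constructed in spaces of functions (see \cite{ck} and the review \cite{kloeden}). These results say little about the dynamics on the attractor of a time dependent equation. To study it one has to compare solutions that have different pasts, and such solutions can meet.

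The simplest test is periodic forcing. Massera \cite{massera} proved that a bounded solution of a scalar $T$-periodic ODE converges to a $T$-periodic solution, using the fact that $u(t+T)-u(t)$ cannot change sign. This argument is not available for Caputo equations, whose initial value problems do not even have nonconstant periodic solutions \cite{ks}. Levinson \cite{levinson} obtained convergence to a periodic function for an equation of order $1/2$ with a monotone nonlinearity. Later work gives sufficient conditions for asymptotic periodicity, or for periodic solutions of the equation with infinite past, typically by fixed point methods (see, for example, \cite{cs,lmnx,tsvetkov}). To our knowledge it has not been known whether a general scalar periodic Caputo equation can have subharmonic or chaotic solutions. The comparison principle does not decide this, since order preserving periodic systems may have stable subharmonic solutions \cite{takac}.

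In this paper we consider
\begin{equation}\label{eq:ode}
D_c^\gamma u=f(t,u),\qquad u(0)=u_0\in\R,\qquad 0<\gamma<1,
\end{equation}
with general dependence on $t$. The long time limits of its bounded solutions are \emph{entire solutions}, that is, bounded solutions on the whole line with infinite past. We prove that an entire solution is determined by its value at a single time (Theorem \ref{thm:nomeet}). Our main result is a quantitative form of this fact (Theorem \ref{thm:reduction}). Entire solutions solve one first order ODE $v'=F(t,v)$, with $F$ Lipschitz in $v$, and solutions of \eqref{eq:ode} satisfy
\[
u'(t)=F(t,u(t))+O(t^{-\gamma}),\qquad t\to\infty .
\]
The function $F$ is the same for all solutions in a given bounded range, and it inherits periodicity or almost periodicity from $f$. Thus the limiting dynamics is one dimensional, although the memory kernel is not integrable and $f$ may be arbitrarily large.

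Our second result is Massera's theorem for \eqref{eq:ode}, under the classical assumptions that $f$ is continuous, periodic in $t$ and locally Lipschitz in $u$ (Theorem \ref{thm:massera}). In particular, periodic forcing produces neither subharmonics nor chaos. The same theorem holds for a class of discretizations (Theorem \ref{thm:discrete}).

The method also reaches dimension two, where trajectories of autonomous Caputo systems can cross themselves \cite{bp} and the Poincar\'e--Bendixson argument breaks down. For competitive and cooperative planar systems we show that every $\omega$-limit set consists of equilibria (Theorem \ref{thm:planar}). This is a fractional counterpart of a classical theorem for planar ODEs \cite{hirsch}. It gives convergence when the equilibria are isolated. We do not settle convergence to a single point when the planar system has a continuum of equilibria.

The proofs rest on Lemma \ref{lmm:extremum}. For a difference $w$ of two solutions, the weighted primitive $\sigma\mapsto\int_{-\infty}^\sigma w(r)(t-r)^{-1-\gamma}dr$ cannot reach a new maximum and then turn back. The lemma was suggested by nodal arguments for one dimensional parabolic equations \cite{bps}, through the extension problem of \cite{bmst}, but its proof uses only the log-convexity of the kernel. Log-convex kernels have been used for Volterra equations since Friedman \cite{friedman}. In the limit $t\to\infty$, the computation becomes the known sign rule for a derivative of order $1+\gamma$ at an extremum \cite{alrefai}. The dependence of the weight on $t$ is what allows us to use an infinite past and to control the future of $w$.

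Section \ref{sec:pre} contains the definitions and some standard facts. Section \ref{sec:ext} proves the extremum principle and the uniqueness of entire solutions. The reduction to a first order ODE is in Section \ref{sec:red}. Periodic equations, planar systems and discrete equations are treated in Sections \ref{sec:per}, \ref{sec:planar} and \ref{sec:discrete}.

\section{Preliminaries}\label{sec:pre}

\subsection{Fractional derivatives with a past}
For $t>0$ let
\[
g(t)=\frac{t^{\gamma-1}}{\Gamma(\gamma)},\qquad k(t)=\frac{t^{-\gamma}}{\Gamma(1-\gamma)},\qquad \kappa(t)=-k'(t)=\frac{\gamma\, t^{-1-\gamma}}{\Gamma(1-\gamma)} .
\]
Then $g*k=1$ and $\int_t^\infty\kappa=k(t)$.

\begin{definition}
Let $u$ be bounded and measurable on $(-\infty,b]$. Its Marchaud derivative $D^\gamma u$ is the distribution on $(-\infty,b)$ given by
\begin{equation}\label{eq:weak}
\langle D^\gamma u,\eta\rangle=\int_{-\infty}^b u(t)\int_0^\infty\big(\eta(t)-\eta(t+r)\big)\kappa(r)\,dr\,dt .
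\end{equation}
Its \emph{memory} is the function
\[
M_u(\sigma,t)=\int_{-\infty}^{\sigma}u(r)\kappa(t-r)\,dr,\qquad \sigma\le b,\quad \sigma<t .
\]
We write ``$D^\gamma u=\varphi$ on $(s,b]$'' if $u$ and $\varphi$ are bounded and continuous on $(s,b]$ and the equation holds in distributions on $(s,b)$. On an unbounded interval we require this on every bounded subinterval.
\end{definition}

Note that $|M_u(\sigma,t)|\le k(t-\sigma)\sup|u|$. On $(s,b)$, the derivative of $u1_{(-\infty,s]}$ is $-M_u(s,\cdot)$. For $z=u1_{(s,b]}$ we have $D^\gamma z=(k*z)'$, where $k*z$ is continuous and vanishes at $s$. Integrating and using $g*k=1$, we see that $D^\gamma u=\varphi$ on $(s,b]$ is equivalent to
\begin{equation}\label{eq:vol}
u(t)=\int_s^t g(t-r)\big(\varphi(r)+M_u(s,r)\big)\,dr,\qquad s<t\le b .
\end{equation}
If $\varphi=f(t,u)$ with $f$ continuous and Lipschitz in $u$, the contraction principle in an exponentially weighted norm shows that a bounded past on $(-\infty,s]$ has a unique continuation. The continuation depends continuously on the past.

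If $u=u_0$ on $(-\infty,0]$, then $M_u(0,t)=u_0k(t)$, and \eqref{eq:vol} is the usual integral form $u=u_0+g*f(\cdot,u)$ of \eqref{eq:ode} (see \cite{liliu}). \emph{We always extend a solution of \eqref{eq:ode} by $u_0$ to negative times.} It then satisfies $D^\gamma u=f(t,u)$ on $(0,\infty)$.

\begin{definition}
An \emph{entire solution} is a bounded continuous function $v$ on $\R$ such that $D^\gamma v=f(t,v)$ on $\R$.
\end{definition}

\subsection{Regularity, compactness and comparison}
Below, $C^0$ carries the supremum norm, and $C^{\alpha}=C^{1,\alpha-1}$ for $1<\alpha<2$.

\begin{lmm}\label{lmm:reg}
Let $u$ be bounded on $(-\infty,b]$, let $D^\gamma u=\varphi$ on $(s,b]$, and let $s<s'<b$.

{\rm(a)} For $t\in(s,b]$ we have $u(t)-u(r)=o((t-r)^\gamma)$ as $r\uparrow t$, and
\begin{equation}\label{eq:point}
\varphi(t)=\lim_{\delta\to0^+}\int_{-\infty}^{t-\delta}\big(u(t)-u(r)\big)\kappa(t-r)\,dr .
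\end{equation}

{\rm(b)} $[u]_{C^\gamma[s',b]}\le C(\gamma)\big(\sup|\varphi|+(s'-s)^{-\gamma}\sup|u|\big)$.

{\rm(c)} If $0\le\alpha<1$ and $\alpha+\gamma\ne1$, then
$\|u\|_{C^{\alpha+\gamma}[s',b]}\le C\big(\|\varphi\|_{C^\alpha(s,b]}+\sup|u|\big)$,
where $C$ depends on $\alpha$, $\gamma$, $s'-s$ and $b-s$.
\end{lmm}

\begin{proof}
Write $u=u_1+u_2$ with $u_1=g*(\varphi1_{(s,b]})$. Then $u_2$ is bounded, $D^\gamma u_2=0$ on $(s,b]$, and by \eqref{eq:vol},
\[
u_2(t)=(t-s)^\gamma\int_0^1g(1-\theta)M_u\big(s,s+\theta(t-s)\big)\,d\theta .
\]
Since $|\partial_r^jM_u(s,r)|\le C_j(r-s)^{-\gamma-j}\sup|u|$, we get $|u_2^{(j)}(t)|\le C_j(t-s)^{-j}\sup|u|$. All the claims follow for $u_2$.

For $u_1$, (b) and (c) are the Hardy--Littlewood theorem \cite[Theorem 3.1]{skm}: the map $\varphi\mapsto g*(\varphi-\varphi(s))$ is bounded from $C^\alpha[s,b]$ to $C^{\alpha+\gamma}[s,b]$. To prove (a), we may increase $s$ so that $\varphi\in C[s,b]$. Uniform approximation of $\varphi$ by smooth functions and (b) give the first claim. By \cite[Lemma 6.1]{skm}, the integral in \eqref{eq:point} for $u_1$ equals $\int_0^\infty K(r)(\varphi1_{(s,b]})(t-\delta r)\,dr$, with a fixed $K\ge0$ of integral one. This tends to $\varphi(t)$.
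\end{proof}

Part (b) and dominated convergence in \eqref{eq:weak} give the following.

\begin{lmm}\label{lmm:compact}
Let $u_n$ be uniformly bounded on $\R$, with $D^\gamma u_n=f_n(t,u_n)$ on $(s_n,\infty)$ and $s_n\to-\infty$. If the $f_n$ are continuous and converge to $f$ locally uniformly, then a subsequence of $u_n$ converges locally uniformly to an entire solution for $f$. The same holds for systems.
\end{lmm}

We also need the comparison principle, in a form that involves the past only through its memory. The resolvent argument is the one used in \cite{fllx}. For a system, the memory of $w_i$ is computed with the order $\gamma_i$.

\begin{lmm}\label{lmm:comp}
Let $w_1,\dots,w_d$ be bounded on $(-\infty,b]$ and satisfy $D^{\gamma_i}w_i=\sum_jc_{ij}w_j+\psi_i$ on $(s,b]$. Assume that the $c_{ij}$ are bounded and measurable, with $c_{ij}\ge0$ for $i\neq j$. If $\psi_i(t)+M_{w_i}(s,t)\ge0$ on $(s,b]$ for all $i$, then $w_i\ge0$ on $(s,b]$ for all $i$.
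\end{lmm}

\begin{proof}
Choose $\lambda\ge\max_i\sup|c_{ii}|$. The kernel $e_i(t)=t^{\gamma_i-1}E_{\gamma_i,\gamma_i}(-\lambda t^{\gamma_i})$, where $E_{\gamma,\gamma}$ is the Mittag-Leffler function, is positive and has Laplace transform $1/(z^{\gamma_i}+\lambda)$. Equation \eqref{eq:vol} becomes
\[
w_i(t)=\int_s^te_i(t-r)\Big(\lambda w_i+\sum_jc_{ij}w_j+\psi_i+M_{w_i}(s,\cdot)\Big)(r)\,dr .
\]
The Neumann series of this system converges, and all its terms are nonnegative.
\end{proof}

\section{An extremum principle and entire solutions}\label{sec:ext}

The main result of this section is that entire solutions do not meet. No relation between their pasts is assumed.

\begin{thm}\label{thm:nomeet}
Let $f$ be continuous and locally Lipschitz in $u$, locally uniformly in $t$. If two entire solutions agree at one time, then they agree on $\R$. Consequently, any two distinct entire solutions are strictly ordered.
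\end{thm}

The proof uses the following lemma, which is the main tool of the paper.

\begin{lmm}[Extremum principle]\label{lmm:extremum}
Let $w$ be bounded on $(-\infty,b]$, and let $D^\gamma w=\varphi$ on $(s,b]$. Assume that $w(b)\le0$ and that $\varphi\ge0$ at every zero of $w$ in $(s,b]$. Then for every $t>b$,
\begin{equation}\label{eq:extremum}
\sup_{\sigma\le b}M_w(\sigma,t)=\sup_{\sigma\le s}M_w(\sigma,t).
\end{equation}
\end{lmm}

\begin{proof}
Put $m(\sigma)=M_w(\sigma,t)$. Then $m(-\infty)=0$ and $m'(\sigma)=w(\sigma)\kappa(t-\sigma)$.

We first consider any $\beta\le b$ such that $m(\beta)=\sup_{\sigma\le\beta}m(\sigma)$. The function
\[
q(r)=\frac{\kappa(\beta-r)}{\kappa(t-r)}=\Big(\frac{t-r}{\beta-r}\Big)^{1+\gamma},\qquad r<\beta,
\]
is increasing, and $q(-\infty)=1$. Integration by parts gives
\begin{multline*}
\int_{-\infty}^{\beta-\delta}w(r)\kappa(\beta-r)\,dr=\int_{-\infty}^{\beta-\delta}q\,m'\,dr\\
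=m(\beta)+\int_{-\infty}^{\beta-\delta}\big(m(\beta)-m(r)\big)q'(r)\,dr-q(\beta-\delta)\big(m(\beta)-m(\beta-\delta)\big).
\end{multline*}
The last integral is nonnegative. For $0<\delta\le t-\beta$ we have $\kappa(t-\beta)\le4\kappa(t-\beta+\delta)$, and also $\delta\kappa(\delta)\le k(\delta)$. Hence
\begin{equation}\label{eq:key}
\int_{-\infty}^{\beta-\delta}w(r)\kappa(\beta-r)\,dr\ \ge\ m(\beta)-4k(\delta)\sup_{[\beta-\delta,\beta]}|w| .
\end{equation}

Now suppose that \eqref{eq:extremum} fails. Then $m$ attains a positive maximum over $(-\infty,b]$ at some $\beta\in(s,b]$. If $\beta<b$, then $w(\beta)=0$. If $\beta=b$, then $w(b)\ge0$, so again $w(\beta)=0$. By Lemma \ref{lmm:reg}(a), the left side of \eqref{eq:key} tends to $-\varphi(\beta)\le0$ as $\delta\to0$, while the right side tends to $m(\beta)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nomeet}]
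Let $w=v-\tilde v$ be the difference of the two solutions, with $w(b)=0$. The function $D^\gamma w=f(t,v)-f(t,\tilde v)$ vanishes at every zero of $w$. Lemma \ref{lmm:extremum}, applied to $w$ and to $-w$, gives
\[
|M_w(\sigma,b+1)|\le k(b+1-s)\sup|w|\qquad\text{for all }\sigma\le b,\ s<b .
\]
Letting $s\to-\infty$ and differentiating in $\sigma$, we obtain $w=0$ on $(-\infty,b]$. Uniqueness for \eqref{eq:vol} gives $w=0$ on $(b,\infty)$.
\end{proof}

A bounded solution is not affected if we multiply $f$ by a smooth cutoff in $u$ that equals one on its range. This preserves periodicity and almost periodicity in $t$. It is therefore convenient to assume:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
f\text{ is continuous on }\R^2,\text{ Lipschitz in }u\text{ uniformly in }t,\\
\text{and }f(t,u)=0\text{ for }|u|\ge R .
\end{gathered}
\end{equation}
The constants $x$ with $|x|\ge R$ are then entire solutions. By Lemma \ref{lmm:comp}, a solution whose past lies in $[-R,R]$ stays in $[-R,R]$.

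\begin{pro}\label{pro:foliation}
Assume \eqref{H}. Through each point $(t_0,x)\in\R^2$ there passes exactly one entire solution. It depends continuously on $x$, locally uniformly in time.
\end{pro}

\begin{proof}
We may assume $|x|\le R$. For $s<t_0$, let $u_{s,y}$ be the solution on $(s,\infty)$ with constant past $y\in[-R,R]$. The map $y\mapsto u_{s,y}(t_0)$ is continuous and fixes $\pm R$, so it takes the value $x$. Letting $s\to-\infty$ and using Lemma \ref{lmm:compact}, we obtain an entire solution through $(t_0,x)$. It is unique by Theorem \ref{thm:nomeet}. Continuity follows from compactness and uniqueness.
\end{proof}

\begin{rmk}
Theorem \ref{thm:nomeet} is not a consequence of the comparison principle. Add to $\kappa$ a nonnegative bump supported in $(\pi,2\pi)$, chosen so that the new kernel $\tilde\kappa$ satisfies $\int_0^\infty\tilde\kappa(r)\sin r\,dr=0$. The operator \eqref{eq:point} with this positive kernel still obeys a comparison principle. However, it maps $\sin t$ to a constant multiple of $\sin t$. The corresponding linear equation has the entire solutions $0$ and $\sin t$, which meet.
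\end{rmk}

\section{Reduction to a first order ODE}\label{sec:red}

We now show that the entire solutions form the flow of a Lipschitz vector field, and that every solution follows this field up to an error $O(t^{-\gamma})$.

\begin{thm}\label{thm:reduction}
Assume \eqref{H}, and assume that $f$ and $\partial_uf$ are Lipschitz on $\R^2$. There is a bounded continuous function $F:\R^2\to\R$, Lipschitz in $u$ uniformly in $t$, with the following properties.
\begin{enumerate}
\item[(i)] The entire solutions of $D^\gamma v=f(t,v)$ are exactly the solutions of $v'=F(t,v)$.
\item[(ii)] Every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:main}
|u'(t)-F(t,u(t))|\le Ct^{-\gamma},\qquad t\ge4 .
\end{equation}
\item[(iii)] If $f$ is independent of $t$, $T$-periodic in $t$, or almost periodic in $t$ uniformly in $u$, then so is $F$.
\end{enumerate}
The constant $C$ and the Lipschitz constant of $F$ depend only on $\gamma$, $R$ and the Lipschitz constants of $f$ and $\partial_uf$.
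\end{thm}

The theorem follows from an estimate for linear equations. It says that, up to the influence of the remote past, the value of a solution at one time controls its derivative at that time.

\begin{lmm}\label{lmm:onepoint}
Let $w$ be bounded on $(-\infty,b]$, and let $D^\gamma w=cw$ on $(b-\ell,b]$, where $\ell\ge3$. Assume that $|c|\le\Lambda$ and that $c$ is $\Lambda$-Lipschitz on $[b-3,b]$. Then $w\in C^1[b-1,b]$ and
\[
|w'(b)|\le C(\gamma,\Lambda)\big(|w(b)|+\ell^{-\gamma}\sup|w|\big).
\]
\end{lmm}

\begin{proof}
Put $m=M_w(\cdot,b+1)$ and $N=\sup_{\sigma\le b}|m(\sigma)|$. Constants below depend only on $\gamma$ and $\Lambda$.

\emph{Step 1: $\|w\|_{C^1[b-1,b]}\le CN$.}
We have $w(r)=m'(r)/\kappa(b+1-r)$. For $r<t\le b$, each of the three functions $1$, $\kappa(t-r)$ and $|\kappa'(t-r)|$ becomes monotone in $r$ after division by $\kappa(b+1-r)$. Integrating by parts, we get for $b-3\le\sigma<t\le b$ and $j=0,1$,
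\begin{equation}\label{eq:weakbounds}
\Big|\int_\sigma^tw\,dr\Big|\le CN,\qquad |\partial_t^jM_w(\sigma,t)|\le CN(t-\sigma)^{-1-\gamma-j}.
\end{equation}
Moreover, the truncated function $z=w1_{(\sigma,b]}$ satisfies
\begin{equation}\label{eq:trunc}
D^\gamma z=cw+M_w(\sigma,\cdot)\qquad\text{for times greater than }\sigma .
\end{equation}

Let $S=\sup_{b-3<t\le b}(t-b+3)|w(t)|$, which is finite. Fix $t\in(b-3,b]$, and put $\rho=(t-b+3)/4$ and $\sigma=t-3\rho$. Then $|w|\le S/\rho$ on $[\sigma,t]$. Applying Lemma \ref{lmm:reg}(b) to \eqref{eq:trunc} on $(t-2\rho,t]$, we find
\[
[w]_{C^\gamma[t-\rho,t]}\le C(S+N)\rho^{-1-\gamma}.
\]
Now compare $w(t)$ with its average over $[t-\theta\rho,t]$, where $0<\theta<1$. By \eqref{eq:weakbounds},
\[
\rho|w(t)|\le CN/\theta+C\theta^\gamma(S+N).
\]
Taking the supremum over $t$ and choosing $\theta$ small gives $S\le CN$. Thus $|w|\le CN$ on $[b-\frac52,b]$.

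Next take $\sigma=b-\frac52$ in \eqref{eq:trunc}. By \eqref{eq:weakbounds}, the $C^1$ norm of $M_w(\sigma,\cdot)$ on $[b-2,b]$ is at most $CN$. Since $c$ is Lipschitz, we can apply Lemma \ref{lmm:reg}(c) repeatedly, on shrinking intervals that contain $[b-1,b]$. Each application raises the H\"older exponent by $\gamma$, or by slightly less if the new exponent would equal $1$. After finitely many steps the exponent exceeds $1$, which proves Step 1.

\emph{Step 2: $N\le C|w(b)|+k(\ell)\sup|w|$.}
Suppose that $N>k(\ell)\sup|w|$. Then $N>\sup_{\sigma\le b-\ell}|m(\sigma)|$. After changing the sign of $w$ if necessary, $m(\beta)=N$ for some $\beta\in(b-\ell,b]$. If $\beta<b$, then $w(\beta)=0$, and Lemma \ref{lmm:extremum} on $(b-\ell,\beta]$ gives a contradiction. Hence $\beta=b$.

For $0<\delta\le1$, formula \eqref{eq:point} reads
\[
\int_{-\infty}^{b-\delta}w(r)\kappa(b-r)\,dr=\big(k(\delta)-c(b)\big)w(b)+\int_{b-\delta}^b\big(w(b)-w(r)\big)\kappa(b-r)\,dr .
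\]
By Step 1, $|w(b)-w(r)|\le CN(b-r)$ on $[b-1,b]$. Combining this with \eqref{eq:key}, where $t=b+1$, we obtain
\[
N\le\big(\Lambda+5k(\delta)\big)|w(b)|+CN\delta^{1-\gamma}.
\]
A small fixed $\delta$ proves Step 2. The two steps together give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $u$ take values in $[-R,R]$ and solve the equation on $(s,\infty)$. Since $f$ is Lipschitz, repeated use of Lemma \ref{lmm:reg}(c) bounds $u$ in $C^{1,\theta}[s+1,\infty)$ for some $\theta>0$. The bound does not depend on $u$ or $s$.

Define $F(t,x)=v'(t)$, where $v$ is the entire solution through $(t,x)$ given by Proposition \ref{pro:foliation}. Then $F$ is bounded and vanishes for $|x|\ge R$, and every entire solution satisfies $v'=F(t,v)$.

Let $u$ and $v$ take values in $[-R,R]$ and solve the equation on $(b-\ell,\infty)$, where $\ell\ge4$. Their difference $w$ satisfies $D^\gamma w=cw$ with
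\[
c(t)=\int_0^1\partial_uf\big(t,v(t)+\lambda w(t)\big)\,d\lambda .
\]
This coefficient is bounded, and it is Lipschitz on $[b-3,b]$, with uniform constants. By Lemma \ref{lmm:onepoint},
\begin{equation}\label{eq:two}
|u'(b)-v'(b)|\le C\big(|u(b)-v(b)|+\ell^{-\gamma}\big).
\end{equation}
For two entire solutions we let $\ell\to\infty$, and conclude that $F$ is Lipschitz in $x$. The ODE $v'=F(t,v)$ then has only one solution through each point, which proves (i). To prove (ii), we may assume $|u_0|\le R$. We then use \eqref{eq:two} with $\ell=b$, taking for $v$ the entire solution through $(b,u(b))$.

It remains to prove the continuity of $F$ and (iii). Let $\mathcal H$ be the closure of the set of time translates of $f$ under locally uniform convergence. It is compact, and its elements satisfy the assumptions of the theorem with the same constants. For $h\in\mathcal H$ let $\mathcal F(h,x)=v'(0)$, where $v$ is the entire solution for $h$ with $v(0)=x$. Lemma \ref{lmm:compact}, the $C^{1,\theta}$ bound and Theorem \ref{thm:nomeet} show that $\mathcal F$ is continuous on $\mathcal H\times[-R,R]$. It is therefore uniformly continuous there. Finally,
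\[
F(t,x)=\mathcal F\big(f(t+\cdot,\cdot),x\big).
\]
Hence $F$ is continuous, and every period of $f$ is a period of $F$. Also, if a sequence of translates of $f$ converges uniformly, so do the corresponding translates of $F$. Bochner's criterion gives the last case of (iii).
\end{proof}

\begin{rmk}
The exponent in \eqref{eq:main} is optimal. Take $f(t,u)=u+\cos t$, cut off for large $|u|$, and $u_0=-1/2$. The Laplace transform of the solution is
\[
\frac{1}{z^\gamma-1}\Big(\frac{z}{z^2+1}-\frac{z^{\gamma-1}}2\Big),
\]
and its singularity at $z=1$ is removable. The poles $\pm i$ contribute a periodic entire solution $p$. By Watson's lemma, the branch cut gives $u-p\sim k(t)/2$ and $(u-p)'=O(t^{-1-\gamma})$. The functions $p+Ce^t$ solve the equation until they reach the cutoff, so $F(t,x)=p'(t)+x-p(t)$ near the graph of $p$. Therefore $u'-F(t,u)\sim-k(t)/2$.
\end{rmk}

\begin{rmk}
In general $F$ depends on the cutoff. It does not do so between two entire solutions of the original equation, provided that the cutoff equals one there. Such a strip is filled by a one-parameter family of entire solutions. In particular, the entire solutions of the original equation take an interval of values at each time, and they are parametrized by this interval. For almost periodic $f$, parts (i) and (iii) make the theory of scalar almost periodic ODEs \cite{sy} applicable to them.
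\end{rmk}

\section{Periodic equations}\label{sec:per}

The error in \eqref{eq:main} is not integrable, so it would allow a solution to drift back and forth along a continuum of periodic solutions. We exclude this by a second use of the extremum principle. The extra smoothness assumed in Section \ref{sec:red} is not needed here.

\begin{thm}[Massera's theorem for fractional ODEs]\label{thm:massera}
Let $f$ be continuous, $T$-periodic in $t$, and locally Lipschitz in $u$ uniformly in $t$. For every bounded solution $u$ of \eqref{eq:ode} on $[0,\infty)$, there is a $T$-periodic entire solution $p$ such that
\[
\lim_{t\to\infty}\big(u(t)-p(t)\big)=0 .
\]
\end{thm}

\begin{proof}
We may assume \eqref{H}. Let $v_x$ be the entire solution with $v_x(0)=x$, and put $\Pi(x)=v_x(T)$. By Theorem \ref{thm:nomeet} and Proposition \ref{pro:foliation}, $\Pi$ is continuous and strictly increasing, and $v_x(\cdot+T)=v_{\Pi(x)}$. Thus $v_x$ is $T$-periodic exactly when $\Pi(x)=x$.

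Let $x_n=u(nT)$. Along any subsequence with $x_n\to x$, Lemma \ref{lmm:compact} and uniqueness give $u(nT+\cdot)\to v_x$ locally uniformly. Hence $x_{n+1}-\Pi(x_n)\to0$. It also follows that the theorem holds if $x_n$ converges. We suppose that
\[
x_-:=\liminf x_n<\limsup x_n=:x_+
\]
and derive a contradiction.

\emph{Step 1: every $y\in(x_-,x_+)$ is fixed by $\Pi$.}
If $\Pi(y)>y$, then for large $n$ the inequality $x_n\ge y$ implies $x_{n+1}\ge\Pi(y)-o(1)>y$. This is incompatible with $x_-<y<x_+$. The case $\Pi(y)<y$ is symmetric.

\emph{Step 2: a bound for the memory.}
Fix $y\in(x_-,x_+)$. Put $p=v_y$, and let $\bar p$ be the mean of $p$ over a period. Replacing $u$ by $-u$ and $f(t,u)$ by $-f(t,-u)$ if necessary, we may assume $\bar p\ge u_0$.

Let $w=u-p$. On $(-\infty,0]$ we have $w=u_0-p\le\bar p-p=Q'$, where $Q$ is periodic. Since $\kappa$ is decreasing, integration by parts gives
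\[
M_w(\sigma,t)\le2\kappa(t-\sigma)\sup|Q|\le C\kappa(t),\qquad \sigma\le0<t .
\]
Because $x_-<y$, there are arbitrarily large $b=nT$ with $w(b)\le0$. For each of them, Lemma \ref{lmm:extremum} with $s=0$ gives
\begin{equation}\label{eq:smallmem}
M_w(b,t)\le C\kappa(t)\qquad\text{for all }t>b,
\end{equation}
with $C$ independent of $b$.

\emph{Step 3: a barrier.}
Choose $\tilde y\in(y,x_+)$ and put $\tilde p=v_{\tilde y}$. Both $p$ and $\tilde p$ are periodic and they are strictly ordered, so $\tilde p-p\ge\delta>0$. We also have $k(t-b)\ge\int_{t-b}^t\kappa\ge b\kappa(t)$. By \eqref{eq:smallmem},
\[
M_{u-\tilde p}(b,t)\le C\kappa(t)-\delta k(t-b)\le(C-\delta b)\kappa(t)\le0\qquad\text{for all }t>b,
\]
once $b\ge C/\delta$. The function $\tilde p-u$ solves a linear equation with a bounded coefficient, so Lemma \ref{lmm:comp} gives $u\le\tilde p$ on $(b,\infty)$. Hence $x_+\le\tilde y$, a contradiction.
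\end{proof}

\begin{rmk}
Since $\Pi$ is increasing, the sequence $v(nT)$ is monotone for every entire solution $v$. Thus $v$ is either $T$-periodic or a connection between two $T$-periodic solutions. In particular, there are no subharmonic entire solutions.
\end{rmk}

The ordering also allows us to count the possible limits. The next statement covers the logistic equation with seasonal coefficients and periodic harvesting.

\begin{cor}
In Theorem \ref{thm:massera}, suppose that $f$ is strictly concave in $u$. Then there are at most two $T$-periodic entire solutions, and every bounded solution converges to one of them.
\end{cor}

\begin{proof}
Three such solutions would be ordered, say $p_1<p_2<p_3$. The differences $w=p_2-p_1$ and $\tilde w=p_3-p_2$ satisfy $D^\gamma w=cw$ and $D^\gamma\tilde w=\tilde c\tilde w$, where $c>\tilde c$ by concavity. Let $\lambda=\min(w/\tilde w)$, attained at $\beta$. Then $z=w-\lambda\tilde w\ge0$ and $z(\beta)=0$, so $D^\gamma z(\beta)\le0$ by \eqref{eq:point}. On the other hand, $D^\gamma z(\beta)=(c(\beta)-\tilde c(\beta))w(\beta)>0$.
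\end{proof}

\section{Planar competitive and cooperative systems}\label{sec:planar}

In this section we consider the autonomous system
\begin{equation}\label{eq:sys}
D_c^{\gamma_1}u_1=f_1(u_1,u_2),\qquad D_c^{\gamma_2}u_2=f_2(u_1,u_2),\qquad \gamma_1,\gamma_2\in(0,1).
\end{equation}
Let $f\in C^1$ near a compact rectangle $\mathcal R$ with sides parallel to the axes. The system is \emph{cooperative} in $\mathcal R$ if $\partial_2f_1\ge0$ and $\partial_1f_2\ge0$ there. It is \emph{competitive} if both derivatives are nonpositive.

\begin{thm}\label{thm:planar}
Let \eqref{eq:sys} be cooperative or competitive in $\mathcal R$, and let $u$ be a solution that stays in $\mathcal R$ for all $t\ge0$. Then the set of limit points of $u(t)$ as $t\to\infty$ is a connected set of zeros of $f$. In particular, if the zeros of $f$ in $\mathcal R$ are isolated, then $u(t)$ converges to one of them.
\end{thm}

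The main step is an extremum principle for linear cooperative systems whose two components have pasts of opposite signs.

\begin{lmm}\label{lmm:system}
Let $w=(w_1,w_2)$ be continuous on $\R$ and bounded on $(-\infty,0]$, with $w_1\ge0\ge w_2$ on $(-\infty,0]$. Suppose that
\[
D^{\gamma_i}w_i=c_{i1}w_1+c_{i2}w_2\quad\text{on }(0,\infty),\qquad i=1,2,
\]
where the $c_{ij}$ are continuous on $[0,\infty)$ and $c_{12},c_{21}\ge0$. Then for $\sigma\le b<t$,
\begin{equation}\label{eq:sign}
w_1(b)>0\ \Longrightarrow\ M_{w_1}(\sigma,t)\ge0,\qquad
w_2(b)<0\ \Longrightarrow\ M_{w_2}(\sigma,t)\le0 .
\end{equation}
\end{lmm}

\begin{proof}
\emph{Step 1.} We first assume that $[0,\infty)$ is divided into intervals of equal length, on each of which $c_{12}$ or $c_{21}$ vanishes identically. We claim that the following hold at all times $r\ge0$:
\begin{enumerate}
\item[(P0)] it is not true that $w_1(r)<0<w_2(r)$;
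\item[(P1)] if $w_1(r)=0$, then $c_{12}(r)w_2(r)\le0$;
\item[(P2)] if $w_2(r)=0$, then $c_{21}(r)w_1(r)\ge0$.
\end{enumerate}
By Lemma \ref{lmm:extremum} and the signs of the past, we have for $\sigma\le b<t$:
\begin{align}
&\text{(P1) on }[0,b]\text{ and }w_1(b)\ge0\ \Longrightarrow\ M_{w_1}(\sigma,t)\ge0,\label{eq:c1}\\
&\text{(P2) on }[0,b]\text{ and }w_2(b)\le0\ \Longrightarrow\ M_{w_2}(\sigma,t)\le0.\label{eq:c2}
\end{align}
So the claim implies \eqref{eq:sign}.

The three properties hold at $r=0$. Suppose that they hold on $[0,s]$, and let $[s,s']$ be the next interval. By the symmetry $(w_1,w_2)\mapsto(-w_2,-w_1)$, we may assume that $c_{21}=0$ on $[s,s']$. Then (P2) holds on $[0,s']$, and $w_2$ solves a scalar equation on $(s,s']$.

If $w_2(b)\le0$ for some $b\in[s,s']$, then \eqref{eq:c2} and Lemma \ref{lmm:comp} give $w_2\le0$ on $[b,s']$. Hence the set $I=\{r\in[s,s']:w_2(r)>0\}$ is either empty or an interval that contains $s$. On $[s,s']\setminus I$, (P0) and (P1) are trivial.

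Suppose that $I$ is not empty. Then $w_1(s)\ge0$ by (P0), so $M_{w_1}(s,t)\ge0$ for all $t>s$ by \eqref{eq:c1}. Since $c_{12}w_2\ge0$ on $I$, Lemma \ref{lmm:comp} gives $w_1\ge0$ on $I$. This is (P0). At a zero $\beta>s$ of $w_1$ in $I$, formula \eqref{eq:point} gives
\[
c_{12}(\beta)w_2(\beta)=-M_{w_1}(s,\beta)-\int_s^\beta w_1(r)\kappa_1(\beta-r)\,dr\le0,
\]
where $\kappa_1$ is the kernel of order $\gamma_1$. This is (P1), and the claim follows by induction.

\emph{Step 2.} In the general case, replace $c_{12}$ and $c_{21}$ by
\[
c_{12}^n(t)=\pi\,c_{12}(t)\max(\sin nt,0),\qquad c_{21}^n(t)=\pi\,c_{21}(t)\max(-\sin nt,0).
\]
Let $w^n$ be the solution of the new system with the same past as $w$. Step 1 applies to $w^n$.

On each bounded interval, the new coefficients are uniformly bounded and converge weakly to the old ones. By \eqref{eq:vol}, the $w^n$ are uniformly bounded and equicontinuous there. Every uniform limit solves the original system, so $w^n\to w$ locally uniformly. The hypotheses in \eqref{eq:sign} are strict inequalities and the conclusions are not. Therefore \eqref{eq:sign} passes to the limit.
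\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Replacing $u_2$ by $-u_2$ if necessary, we may assume that the system is cooperative. Let $\Omega$ be the set of all locally uniform limits of $u(\cdot+t_n)$ with $t_n\to\infty$. By Lemma \ref{lmm:compact}, $\Omega$ consists of entire solutions, and every limit point of $u$ is $v(0)$ for some $v\in\Omega$. The set $\Omega$ is invariant under time translations. We first prove:
\begin{equation}\label{eq:star}
\text{for }v,\tilde v\in\Omega\text{ and }i=1,2,\text{ the function }v_i-\tilde v_i\text{ does not change sign.}
\end{equation}
If one component of $u$ converges, then the other components of the elements of $\Omega$ all solve the same scalar equation, and \eqref{eq:star} follows from Theorem \ref{thm:nomeet}. In Steps 1 and 2 we may therefore assume that neither component converges.

For $\tau>0$ put $w^\tau=u(\cdot+\tau)-u$. By the mean value theorem, $w^\tau$ solves a linear cooperative system with continuous coefficients on $(0,\infty)$.

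\emph{Step 1: the signs of the past of $w^\tau$.}
Suppose that both components of $f(u(0))$ are nonnegative. Lemma \ref{lmm:comp}, applied to $u-u(0)$ with $\psi=f(u(0))$, gives $u\ge u(0)$ componentwise. Then $w^\tau$ has a nonnegative past, so $w^\tau\ge0$ for all $\tau$, and $u$ converges. The same happens if both components are nonpositive. After exchanging the indices if necessary, we thus have $f_1(u(0))>0>f_2(u(0))$.

By the integral equation, $u_1>u_1(0)$ and $u_2<u_2(0)$ for small positive times. Hence Lemma \ref{lmm:system} applies to $w^\tau$ for all small $\tau$. We claim that
\begin{equation}\label{eq:side}
u_1(t)\ge u_1(0),\qquad u_2(t)\le u_2(0)\qquad\text{for all }t\ge0 .
\end{equation}
Suppose that $u_1(\sigma)<u_1(0)$. The function $w^\tau$ vanishes on $(-\infty,-\tau]$, so for all small $\tau$,
\[
\lim_{t\to\infty}\frac{M_{w_1^\tau}(\sigma,t)}{\kappa_1(t)}=\int_{-\tau}^\sigma w_1^\tau\,dr=\int_\sigma^{\sigma+\tau}\big(u_1(r)-u_1(0)\big)\,dr<0 .
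\]
By \eqref{eq:sign}, $w_1^\tau(b)\le0$ for all $b\ge\sigma$ and all small $\tau$. Then $u_1$ is nonincreasing on $[\sigma,\infty)$ and converges, contrary to our assumption. The argument for $u_2$ is symmetric, and \eqref{eq:side} is proved. It follows that Lemma \ref{lmm:system} applies to $w^\tau$ for \emph{every} $\tau>0$.

\emph{Step 2: proof of \eqref{eq:star}.}
Let $v=\lim u(\cdot+t_n)$ and $\tilde v=\lim u(\cdot+\tilde t_n)$, and put $w=v-\tilde v$. Passing to a subsequence of $t_n$, we may assume $\tau_n=t_n-\tilde t_n>0$. Then $w^{\tau_n}(\cdot+\tilde t_n)\to w$ boundedly and locally uniformly, so $w$ satisfies \eqref{eq:sign}. Exchanging $v$ and $\tilde v$, we see that $-w$ also satisfies \eqref{eq:sign}.

Suppose that $w_i(b_1)w_i(b_2)<0$ with $b_1<b_2$. For $\sigma\le b_1$ and $t>b_2$, the number $M_{w_i}(\sigma,t)$ is then both nonnegative and nonpositive. Hence $w_i=0$ on $(-\infty,b_1]$, which contradicts $w_i(b_1)\ne0$.

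\emph{Step 3: the elements of $\Omega$ are constant.}
Let $v\in\Omega$ and $z=v_i$. By \eqref{eq:star}, $z(\cdot+\tau)-z$ does not change sign for any $\tau$. This forces $z$ to be monotone. Otherwise, by continuity, $z$ would increase across one interval with rational endpoints and decrease across another, and we could divide both intervals into steps of a common length $\tau$.

Suppose that $z$ is not constant. We treat the nondecreasing case; the other is symmetric. Choose $y$ and $y'$ with $z(-\infty)<y<y'<z(+\infty)$. Then $\liminf u_i<y$ and $\limsup u_i>y'$. So there are times $s_n<t_n$, with $s_n\to\infty$, such that
\[
u_i(s_n)=y',\qquad u_i(t_n)=y,\qquad u_i\ge y\ \text{ on }[s_n,t_n].
\]
Along a subsequence, $u(\cdot+t_n)\to\tilde v\in\Omega$ and $t_n-s_n\to\ell\in[0,\infty]$.

By \eqref{eq:star}, the two closed sets $\{\tau:z(\cdot+\tau)\ge\tilde v_i\}$ and $\{\tau:z(\cdot+\tau)\le\tilde v_i\}$ cover $\R$. Since $\tilde v_i(0)=y$, the first contains all large $\tau$ and the second contains all very negative $\tau$. They must intersect, so $\tilde v_i$ is a translate of $z$.

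If $\ell<\infty$, then $\tilde v_i(-\ell)=y'>\tilde v_i(0)$, which contradicts monotonicity. If $\ell=\infty$, then $\tilde v_i\ge y$ on $(-\infty,0]$, which contradicts $z(-\infty)<y$.

Thus every $v\in\Omega$ is constant, and $f(v)=0$ by the equation. The limit set is connected because $u$ is bounded and continuous.
\end{proof}

\begin{rmk}
Consider the competition model
\[
D_c^{\gamma_i}u_i=u_i(r_i-a_{i1}u_1-a_{i2}u_2),\qquad i=1,2,
\]
with positive coefficients and $a_{11}a_{22}\neq a_{12}a_{21}$. For nonnegative initial data, Lemma \ref{lmm:comp} gives $0\le u_i\le\max(u_i(0),r_i/a_{ii})$. Hence every such solution converges to an equilibrium, for all orders. This includes the bistable case.

The sign condition in Theorem \ref{thm:planar} cannot be dropped. In the plane $\mathbb C$, the solutions of $D_c^\gamma u=e^{i\gamma\pi/2}u$ are $u(0)E_\gamma(e^{i\gamma\pi/2}t^\gamma)=\gamma^{-1}u(0)e^{it}+O(t^{-\gamma})$.
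\end{rmk}

\section{Discrete equations}\label{sec:discrete}

The extremum principle has an exact discrete version. Consider
\begin{equation}\label{eq:scheme}
\sum_{j=1}^\infty a_j(u^n-u^{n-j})=f_n(u^n),
\end{equation}
where
\begin{equation}\label{eq:weights}
a_j>0,\qquad a_{j+1}^2\le a_ja_{j+2},\qquad A:=\sum_{j\ge1}a_j<\infty .
\end{equation}
These conditions imply that $a_j$ is decreasing. In the initial value problem, \eqref{eq:scheme} holds for $n\ge1$ and $u^n=u_0$ for $n\le0$. An entire solution is a bounded sequence that satisfies \eqref{eq:scheme} for all $n\in\mathbb Z$.

The implicit L1 scheme with step $\Delta$ (see \cite{linxu,fllx}) has this form, with
\[
a_j=\frac1\Delta\int_0^\Delta\!\!\int_0^\Delta\kappa\big((j-1)\Delta+r+r'\big)\,dr\,dr',\qquad A=\frac{\Delta^{-\gamma}}{\Gamma(2-\gamma)} .
\]
Its weights satisfy \eqref{eq:weights} by the log-convexity of $\kappa$ and the Cauchy--Schwarz inequality.

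\begin{thm}\label{thm:discrete}
Assume \eqref{eq:weights}, and let the $f_n$ be Lipschitz with a common constant $L<A$.
\begin{enumerate}
\item[(i)] Two entire solutions of \eqref{eq:scheme} are either identical or strictly ordered.
\item[(ii)] If $f_{n+N}=f_n$ for all $n$, then every bounded solution of the initial value problem converges to an $N$-periodic entire solution.
\end{enumerate}
\end{thm}

\begin{proof}
Since $L<A$, each step is uniquely solvable and depends continuously on the past. For a difference $w$ of two solutions, put $M_w(\sigma,t)=\sum_{r\le\sigma}a_{t-r}w^r$. Wherever both equations hold,
\begin{equation}\label{eq:dlin}
(A-c_n)w^n=M_w(n-1,n),\qquad |c_n|\le L .
\end{equation}
By induction, if $M_w(b,t)\le0$ for all $t>b$, then $w^n\le0$ for all $n>b$. This replaces Lemma \ref{lmm:comp}.

Next we show that if \eqref{eq:dlin} holds for $s<n\le b$ and $w^b\le0$, then \eqref{eq:extremum} holds for every integer $t>b$. If it does not, let $\beta\in(s,b]$ be the first point at which $m=M_w(\cdot,t)$ attains its maximum over $\sigma\le b$. Then $m(\beta)>0$ and $w^\beta>0$, so $\beta<b$. By \eqref{eq:weights}, $q_r=a_{\beta+1-r}/a_{t-r}$ is nondecreasing in $r\le\beta$, and $q_r\ge1$. Summation by parts gives
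\[
M_w(\beta,\beta+1)=q_{-\infty}\,m(\beta)+\sum_{r<\beta}(q_{r+1}-q_r)\big(m(\beta)-m(r)\big)>0 .
\]
By \eqref{eq:dlin}, $w^{\beta+1}>0$. Then $m(\beta+1)>m(\beta)$, a contradiction.

For (i), we let $s\to-\infty$. If $w^b\le0$, then $M_w(\sigma,t)\le0$ for all $\sigma\le b<t$, and so $w^n\le0$ for $n\ge b$. The same applies to $-w$. If $w^b=0$, then $M_w(\sigma,t)=0$ for all $\sigma\le b<t$, and so $w\equiv0$. This proves (i).

For (ii), we modify the $f_n$ outside the range of the solution so that they vanish for large $|u|$, keeping the period and the Lipschitz constant. The proof of Proposition \ref{pro:foliation} applies, with a diagonal argument in place of Lemma \ref{lmm:compact}. It gives a continuous increasing period map $\Pi$. We now follow the proof of Theorem \ref{thm:massera}. Step 1 is unchanged. In Step 2, summation by parts gives $M_w(\sigma,t)\le Ca_t$ for $\sigma\le0<t$, and hence $M_w(b,t)\le Ca_t$ whenever $w^b\le0$ and $t>b>0$. In Step 3 we use $\sum_{r\le b}a_{t-r}\ge ba_t$ to obtain $M_{u-\tilde p}(b,t)\le(C-\delta b)a_t\le0$ for large $b$. This gives the same contradiction.
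\end{proof}

\begin{rmk}
For the L1 scheme, the condition $L<A$ reads $L\Delta^\gamma\Gamma(2-\gamma)<1$, which is the usual condition for unique solvability. Under this condition, and with $\Delta=T/N$, the scheme creates no spurious subharmonic or chaotic solutions.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{fllx} Y. Feng, L. Li, J.-G. Liu and X. Xu, Continuous and discrete one dimensional autonomous fractional ODEs, \emph{Discrete Contin. Dyn. Syst. Ser. B} 23 (2018), 3109--3135; arXiv:1703.02636.

\bibitem{dk} T. S. Doan and P. E. Kloeden, Attractors of Caputo fractional differential equations with triangular vector fields, arXiv:2108.11715.

\bibitem{ct} N. D. Cong and H. T. Tuan, Generation of nonlocal fractional dynamical systems by fractional differential equations, \emph{J. Integral Equations Appl.} 29 (2017), 585--608.

\bibitem{fllx2} Y. Feng, L. Li, J.-G. Liu and X. Xu, A note on one-dimensional time fractional ODEs, \emph{Appl. Math. Lett.} 83 (2018), 87--94.

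\bibitem{ck} H. Cui and P. E. Kloeden, Skew-product attractors of non-autonomous Caputo fractional differential equations, \emph{Chaos} 34 (2024).

\bibitem{kloeden} P. E. Kloeden, Caputo dynamical systems, \emph{Trans. A. Razmadze Math. Inst.} 180 (2026), 161--166.

\bibitem{massera} J. L. Massera, The existence of periodic solutions of systems of differential equations, \emph{Duke Math. J.} 17 (1950), 457--475.

\bibitem{ks} E. Kaslik and S. Sivasundaram, Non-existence of periodic solutions in fractional-order dynamical systems and a remarkable difference between integer and fractional-order derivatives of periodic functions, \emph{Nonlinear Anal. Real World Appl.} 13 (2012), 1489--1497.

\bibitem{levinson} N. Levinson, A nonlinear Volterra equation arising in the theory of superfluidity, \emph{J. Math. Anal. Appl.} 1 (1960), 1--11.

\bibitem{cs} C. Cuevas and J. C. de Souza, $S$-asymptotically $\omega$-periodic solutions of semilinear fractional integro-differential equations, \emph{Appl. Math. Lett.} 22 (2009), 865--870.

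\bibitem{lmnx} J. Liang, Y. Mu, G. M. N'Gu\'er\'ekata and T.-J. Xiao, Asymptotic pseudo-periodicity of solutions for nonlinear fractional evolution equations, arXiv:2610.07914.

\bibitem{tsvetkov} D. P. Tsvetkov, Positive periodic solutions of the fractional Lotka--Volterra system, arXiv:2612.21376.

\bibitem{takac} P. Tak\'a\v c, Linearly stable subharmonic orbits in strongly monotone time-periodic dynamical systems, \emph{Proc. Amer. Math. Soc.} 115 (1992), 691--698.

\bibitem{bp} S. Bhalekar and M. Patil, Singular points in the solution trajectories of fractional order dynamical systems, arXiv:1807.07731.

\bibitem{hirsch} M. W. Hirsch, Systems of differential equations which are competitive or cooperative. I: Limit sets, \emph{SIAM J. Math. Anal.} 13 (1982), 167--179.

\bibitem{bps} P. Brunovsk\'y, P. Pol\'a\v cik and B. Sandstede, Convergence in general periodic parabolic equations in one space dimension, \emph{Nonlinear Anal.} 18 (1992), 209--215.

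\bibitem{bmst} A. Bernardis, F. J. Mart\'in-Reyes, P. R. Stinga and J. L. Torrea, Maximum principles, extension problem and inversion for nonlocal one-sided equations, \emph{J. Differential Equations} 260 (2016), 6333--6362.

\bibitem{friedman} A. Friedman, On integral equations of Volterra type, \emph{J. Analyse Math.} 11 (1963), 381--413.

\bibitem{alrefai} M. Al-Refai, On the fractional derivatives at extreme points, \emph{Electron. J. Qual. Theory Differ. Equ.} (2012), no. 55.

\bibitem{liliu} L. Li and J.-G. Liu, A generalized definition of Caputo derivatives and its application to fractional ODEs, \emph{SIAM J. Math. Anal.} 50 (2018), 2867--2900.

\bibitem{skm} S. G. Samko, A. A. Kilbas and O. I. Marichev, \emph{Fractional Integrals and Derivatives: Theory and Applications}, Gordon and Breach, 1993.

\bibitem{sy} W. Shen and Y. Yi, Almost automorphic and almost periodic dynamics in skew-product semiflows, \emph{Mem. Amer. Math. Soc.} 136 (1998), no. 647.

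\bibitem{linxu} Y. Lin and C. Xu, Finite difference/spectral approximations for the time-fractional diffusion equation, \emph{J. Comput. Phys.} 225 (2007), 1533--1552.

\end{thebibliography}
\end{document}
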